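\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[scale=0.75,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Self-Pruning Routers with Optimal Path Length and Pruning Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A self-pruning router is a graph in which every adversarial deletion can be answered by removing a few more vertices, so that short low-congestion paths stay easy to find in what remains. Haeupler and Roeyskoe gave such graphs of degree $n^{\bigO(1/d)}$ for $d=\bigO(\sqrt{\log n/\log\log n})$, with
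\begin{enumerate}
\item[a)] worst-case pruning ratio $\bigO(d\log n)^d$,
\item[b)] an oblivious routing of length $\bigO(d^3)$, and
\item[c)] an explicit routing of length $2^{\bigO(d)}$ for a changing demand.
\end{enumerate}
This paper reduces all three quantities to $\bigO(d)$, for every $d\le\log n/\log\log n$, and shows that this is optimal. The explicit routing is deterministic and replaces a path only when the path loses a vertex.

On an arbitrary router of length $h$ and congestion $\kappa$ we obtain paths of length $\bigO(hd)$. The congestion, the worst-case pruning ratio and the worst-case update time drop from $\kappa h\cdot n^{\bigO(1/d)}$ to $(\kappa+h)\cdot n^{\bigO(1/d)}$. In particular, after polynomial-time preprocessing, a $\phi$-expander can be pruned and a routing on it maintained in deterministic worst-case time $\tilde\bigO(1/\phi)$ per deletion.
\end{abstract}

\section{Introduction}

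We construct graphs of degree $n^{\bigO(1/d)}$ in which each deletion is answered by pruning $\bigO(d)$ further vertices, while low-congestion paths of length $\bigO(d)$ remain easy to find. Both bounds hold in the worst case, and both are optimal.

A \textit{router} of length $h$ and congestion $\kappa$ is a graph in which every demand of small load can be served by paths of length $h$ with congestion $\kappa$. Expanders are the case $h,\kappa=\bigO(\log(n)/\phi)$. Routers of much smaller length, down to a constant, are the building blocks of length-constrained expanders. An algorithm that uses a router usually needs the paths themselves. The standard way to get them is to embed a structured graph such as a hypercube, and to route there through random midpoints \cite{Val82}.

A dynamic algorithm also needs the router to survive deletions. \textit{Pruning} achieves this by giving up a few vertices along with each deleted edge \cite{SW19}. The largest number given up in one update is the \textit{worst-case pruning ratio}. Ordinary pruning preserves the existence of good paths, but it destroys the structure that was used to find them.

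Haeupler and Roeyskoe \cite{HR25} showed how to keep both. Their \textit{semi-hypercubes} have $d$ levels and are \textit{self-pruning}: a worst-case pruning rule keeps the graph within a family in which routing is easy. The costs, however, compound over the levels. The pruning ratio is $\bigO(d\log n)^d$, which confines $d$ to $\bigO(\sqrt{\log n/\log\log n})$ and leaves an overhead of $2^{\Omega(\sqrt{\log n\log\log n})}$. Paths, which have length $\bigO(d)$ in the intact graph, grow to length $\bigO(d^3)$ if sampled and $2^{\bigO(d)}$ if maintained explicitly. This raises a first question.

\begin{quote}
\textit{Can a router prune itself in the worst case with only a constant-factor loss in path length? How many vertices must it prune per deletion?}
\end{quote}

For expanders, polylogarithmic overhead is known for each task separately. Meierhans, Probst Gutenberg and Saranurak \cite{MPS25} prune in deterministic worst-case time $\tilde\bigO(1/\phi^2)$, but do not maintain a routing. Haeupler and Paramonov \cite{HP26} maintain a routing, but with randomization and amortization. This raises a second question.

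\begin{quote}
\textit{Can an expander be pruned, and a routing on it maintained, deterministically and with polylogarithmic overhead in every single update?}
\end{quote}

\section{Our Results}

We answer both questions with graphs that we call \textit{$(k,d)$-expander cubes}. They have $n=k^d$ vertices and degree $k^{\bigO(1)}=n^{\bigO(1/d)}$. They exist whenever $k$ is a large enough power of two with $k\ge\log n$, so $d$ can be as large as $\log n/\log\log n$. Their \textit{balanced} induced subgraphs have the following properties.

\begin{itemize}
\item \textbf{Easy routing.} There is an oblivious routing of length $2d$ and congestion $k^{\bigO(1)}$, and a path is sampled in time $\bigO(d)$ (Theorem~\ref{thm:oblivious}). A changing demand of load $L$ is routed deterministically with length $d+1$ and congestion $L\cdot k^{\bigO(1)}$. Adding or removing a pair changes no other path (Theorem~\ref{thm:explicit}).
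\item \textbf{Self-pruning.} A deterministic algorithm keeps the graph balanced under any number of vertex deletions. Each update prunes at most $24d+1$ vertices and takes $k^{\bigO(1)}$ work. If the graph only has to last until $n/k^2$ vertices remain, one pruned vertex per update is enough (Theorem~\ref{thm:pruning}).
\end{itemize}

A graph of degree $n^{\bigO(1/d)}$ has diameter $\Omega(d)$, so the lengths are optimal up to a constant factor. The same is true of the pruning ratio. In every such graph, merely staying connected under any number of deletions requires worst-case ratio $\Omega(d)$ (Theorem~\ref{thm:lower}).

Embedding an expander cube gives the following strengthenings of the two main results of \cite{HR25}.

\begin{corollary}\label{cor:oblivious}
Let $G=(V,E)$ be an $h$-length $\kappa$-congestion router for $\one_V$ with $n$ vertices and $m$ edges, where $1\le\kappa\le n$. Let $d\le\log n/\log\log n$ be a positive integer. Under any number of edge deletions, a deterministic algorithm maintains a shrinking set $V'$, initially $V$, and an oblivious routing on the undeleted edges of $G[V']$, such that
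\begin{itemize}
\item demands of load $1$ on $V'$ are routed with congestion $(\kappa+h)\cdot n^{\bigO(1/d)}$,
\item paths have length $\bigO(hd)$ and are sampled with work $\bigO(hd)$, and
\item in the worst case, a deletion prunes $(\kappa+h)\cdot n^{\bigO(1/d)}$ vertices and takes $(\kappa+h)\cdot n^{\bigO(1/d)}$ work.
\end{itemize}
Initialization takes $\bigO(m)+h\cdot n^{1+\bigO(1/d)}$ work and one static routing call. The call asks for an integral routing in $G$, with length $\bigO(h)$ and congestion $\kappa\cdot n^{\bigO(1/d)}$, of an integral demand of load $n^{\bigO(1/d)}$.
\end{corollary}

The static call is the same as in \cite{HR25}, and it can be answered in deterministic polynomial time (Appendix~\ref{app:general}). Assuming $\kappa\le n$ loses nothing, since shortest paths route any demand of load $1$ with congestion at most $n$.

\begin{corollary}\label{cor:explicit}
Given $L\in\mathbb N$, the algorithm of Corollary~\ref{cor:oblivious} can also maintain one path for each pair of an integral demand of load $L$ on $V'$, initially empty. The paths have length $\bigO(hd)$ and congestion $L(\kappa+h)\cdot n^{\bigO(1/d)}$, and a path $p$ is reported with work $\bigO(|p|+d)$.

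An update deletes an edge and then, once the pruned vertices are known, removes a set $D^-$ of pairs and adds a set $D^+$. In the worst case,
\begin{itemize}
\item at most $L(\kappa+h)\cdot n^{\bigO(1/d)}$ pairs outside $D^+\cup D^-$ change their path, and
\item the work is $\bigl(L(\kappa+h)+|D^+|+|D^-|\bigr)\cdot n^{\bigO(1/d)}$.
\end{itemize}
An update may also delete no edge, in which case the term $L(\kappa+h)$ disappears from both bounds.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
 & \cite{HR25} & This paper\\
\hline
Largest $d$ & $\bigO(\sqrt{\log n/\log\log n})$ & $\log n/\log\log n$\\
Worst-case self-pruning ratio & $\bigO(d\log n)^d$ & $24d+1$\\
Length of oblivious routing & $\bigO(d^3)$ & $2d$\\
Length of explicit routing & $2^{\bigO(d)}$ & $d+1$\\
Other paths changed by removing a pair & $2^{\bigO(d)}$ & $0$\\
General routers: ratio and congestion & $\kappa h\cdot n^{\bigO(1/d)}$ & $(\kappa+h)\cdot n^{\bigO(1/d)}$\\
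\hline
\end{tabular}
\caption{Comparison with semi-hypercubes.}
\end{table}

The linear dependence of the pruning ratio on $\kappa$ is necessary. To see this, join a clique on $\kappa$ vertices to a larger clique by a single edge, and delete that edge.

If edges are pruned instead of vertices, the results extend to degree-respecting demands.

\begin{corollary}\label{cor:degree}
Let $G$ be an $m$-edge $h$-length $\kappa$-congestion router for $\deg_G$, and let $d\le\log m/\log\log m$ be a positive integer. For some $Q=(\kappa+h)\cdot m^{\bigO(1/d)}$, a deterministic algorithm with polynomial-time initialization maintains a shrinking subgraph $G'$, initially $G$, under any number of edge deletions. It also maintains an oblivious routing on $G'$ and an explicit routing of a changing integral $\deg_{G'}$-respecting demand. Both have length $\bigO(hd)$, and congestion $Q$ on $\deg_{G'}$-respecting demands. In the worst case,
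\begin{itemize}
\item an edge deletion prunes at most $Q$ edges, reroutes at most $Q$ pairs and takes $Q$ work, and
\item adding or removing a pair takes $m^{\bigO(1/d)}$ work and changes no other path.
\end{itemize}
\end{corollary}

For a $\phi$-expander and $d=\lfloor\log m/\log\log m\rfloor$, both $Q$ and the path length are $\tilde\bigO(1/\phi)$, so $G'$ remains an $\tilde\Omega(\phi)$-expander. The constants in our exponents are large, and we have not optimized them. When $d=o(\log n/\log\log n)$, they can be made arbitrarily small by multiplying $d$ by a constant.

\section{Related Work}

\textbf{Expander Pruning.} Saranurak and Wang \cite{SW19} prune a $\phi$-expander with amortized ratio $\bigO(1/\phi)$ and amortized work $\bigO(\log(m)/\phi^2)$. Meierhans, Probst Gutenberg and Saranurak \cite{MPS25} obtain worst-case ratio and work $\tilde\bigO(1/\phi^2)$ while keeping expansion $\tilde\Omega(\phi)$. They also describe a slower algorithm with ratio $\tilde\bigO(1/\phi)$. Corollary~\ref{cor:degree} has both ratio and work $\tilde\bigO(1/\phi)$. Unlike theirs, it starts from a static routing, and its subgraph need not be induced. For bounded degree, Corollary~\ref{cor:oblivious} gives an induced subgraph.

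\textbf{Routing under Deletions.} The closest work is \cite{HR25}, from which we take the problem and two ideas. One is to empty out the smallest part of the graph first. The other is to keep a vertex of the host graph for as long as the embedding uses it. Our bounds are for a different family of graphs, and say nothing new about semi-hypercubes. Chuzhoy and Parter \cite{CP25} prune another structured router, in which the path length is quadratic in the number of levels.

Haeupler and Paramonov \cite{HP26} maintain paths for a degree-respecting demand against an adaptive adversary, with polylogarithmic length, congestion and amortized work. Their algorithm is randomized, has a polynomial-time setup and runs for polynomially many updates. It assumes that the graph remains an expander, which they propose to ensure by pruning edges. In that setting, Corollary~\ref{cor:degree} removes the randomization, the amortization and the limit on the number of updates. It does not replace their theorem when pruning is forbidden.

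\textbf{Multibutterflies and Nonblocking Networks.} Replacing the matchings of a butterfly by expanders gives the multibutterfly of Upfal \cite{Upf92}, whose fault tolerance was shown by Leighton and Maggs \cite{LM92}. An expander cube is the same construction with all layers placed on one vertex set. What is new here is the balance condition and its worst-case maintenance. Serving requests without moving existing paths is the subject of nonblocking networks \cite{FFP88,ALM96}. Our load balancer sets capacity aside for vertices that are in danger of being blocked, an idea used on fixed graphs by Bauwens and Zimand \cite{BZ22} and by Dragani\'c and Nenadov \cite{DN23}.

\textbf{Cup Games.} Always emptying the fullest of a set of cups keeps every cup at logarithmic height, a classical tool for worst-case bounds \cite{DS87,LO88}. Lemma~\ref{lem:greedy} is a variant in which the added water is measured in the Euclidean norm. Its proof uses the dyadic argument behind the Rademacher--Menshov inequality.

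\section{Preliminaries}

\textbf{Graphs.} Graphs are simple and undirected, with unit lengths and capacities, and their size exceeds a fixed constant. Paths may repeat vertices and edges. Logarithms are binary, $\|\cdot\|$ is the Euclidean norm, and $\tilde\bigO$ and $\tilde\Omega$ hide polylogarithmic factors.

\textbf{Demands.} A demand gives a value $D(u,v)\ge0$ to each ordered pair of vertices, where $u=v$ is allowed. Its load at $v$ is $\sum_u (D(u,v)+D(v,u))$. It \textit{has load $L$} if this is at most $L$ everywhere, and it is \textit{$A$-respecting} if this is at most $A(v)$ at each $v$. An integral demand is viewed as a multiset of pairs.

\textbf{Routers.} The \textit{congestion} of a weighted set of paths is the largest total weight of traversals of an edge. Its \textit{vertex congestion} is the largest total weight of visits to a vertex. The former is at most twice the latter. A graph is an \textit{$h$-length $\kappa$-congestion router for $A$} if each $A$-respecting demand has a fractional routing with paths of length at most $h$ and congestion at most $\kappa$. We use the all-one weighting $\one_V$ and the degree weighting $\deg_G$. As in \cite{HR25}, we treat a $\phi$-expander as a router for $\deg_G$ with $h,\kappa=\bigO(\log(n)/\phi)$.

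\textbf{Oblivious Routing.} An oblivious routing fixes a distribution over $(s,t)$-paths for each pair $(s,t)$. Its congestion on $D$ is that of the flow that sends $D(s,t)$ units according to this distribution.

\textbf{Small-Bias Lists.} A list $z_1,\dots,z_\Delta\in\mathbb F_2^{\ell}$ is \textit{$\lambda$-biased} if $|\frac1\Delta\sum_i(-1)^{\langle a,z_i\rangle}|\le\lambda$ for all nonzero $a\in\mathbb F_2^\ell$. Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP92} construct such a list with $\Delta=\bigO(\ell^2/\lambda^2)$, deterministically and in time $\poly(\ell/\lambda)$. This is the only outside result that our proofs use.

\textbf{Model.} Work is measured on a word RAM whose words hold $\bigO(\log(nL))$ bits. Edges and demand pairs are passed by pointer. Randomness is used only to sample from oblivious routings, and drawing a uniform array index takes constant time.

\section{Expander Cubes and Pruning Overview}

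\subsection{Expander Cubes}

Fix a power of two $k\ge2^{10}$ and an integer $d\ge1$ such that $n=k^d$ satisfies $\log n\le k$. In particular $d\le k$. Set
\[
\lambda=k^{-8},\qquad \tau=\frac1{4k^2},\qquad \varepsilon=\frac{\tau}{3d}.
\]
Let $\Omega=[k]^d$, which we identify with $\mathbb F_2^{\log n}$ by writing each character in binary. Fix a $\lambda$-biased list $z_1,\dots,z_\Delta$ in $\Omega$ with $\Delta=\bigO(k^{18})$.

For a string $\gamma\in[k]^{\le d}$, the \textit{cluster} $\gamma$ is the set $\Omega_\gamma$ of the $n_\gamma=k^{d-|\gamma|}$ vertices with prefix $\gamma$. The clusters form a $k$-ary tree. For $X\subseteq\Omega$ we write $X_\gamma=X\cap\Omega_\gamma$, and we call $\mu_\gamma(X)=|X_\gamma|/n_\gamma$ the \textit{density} of $X$ in $\gamma$. A vertex $v$ \textit{sees} a non-root cluster $\gamma$ if $v$ lies in the parent of $\gamma$.

\begin{definition}[$(k,d)$-expander cube]
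If $v$ sees $\gamma$, then $v$ has $\Delta$ \textit{$\gamma$-slots}. The $i$th of them \textit{points to} the vertex obtained from $v\oplus z_i$ by overwriting the first $|\gamma|$ characters with $\gamma$. The expander cube $H$ is the graph on $\Omega$ in which two distinct vertices are adjacent if a slot of one points to the other.
\end{definition}

Slots are \textit{symmetric} in the following sense. Let $\gamma$ and $\gamma'$ be children of the same cluster, possibly equal, and let $u\in\Omega_\gamma$ and $v\in\Omega_{\gamma'}$. Then the $i$th $\gamma$-slot of $v$ points to $u$ exactly when the $i$th $\gamma'$-slot of $u$ points to $v$. Hence exactly $k\Delta$ of the $\gamma$-slots point to each vertex of $\gamma$. Each vertex has
\[
\Lambda:=dk\Delta=\bigO(k^{20})
\]
slots, and its degree is at most $\Lambda$. A path that follows a slot from a vertex to itself simply stays in place.

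For $f\in\mathbb R^{\Omega_\gamma}$, let $\bar f$ be the mean of $f$. For a vertex $v$ that sees $\gamma$, let $P_\gamma f(v)$ be the mean of $f$ over the targets of the $\Delta$ $\gamma$-slots of $v$. The \textit{discrepancy} of $v\in\Omega$ with respect to $X\subseteq\Omega$ is
\[
\disc_X(v)=\max_{\gamma\text{ seen by }v}\bigl|P_\gamma\one_{X_\gamma}(v)-\mu_\gamma(X)\bigr|.
\]

\begin{lemma}\label{lem:mixing}
\begin{enumerate}
\item[(a)] If $\gamma$ is a child of $\sigma$ and $f\in\mathbb R^{\Omega_\gamma}$, then $\sum_{v\in\Omega_\sigma}(P_\gamma f(v)-\bar f)^2\le k\lambda^2\|f\|^2$.
\item[(b)] If $X'\subseteq X\subseteq\Omega$, then $\|\disc_X-\disc_{X'}\|^2\le dk\lambda^2|X\setminus X'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify each child of $\sigma$ with the space of suffixes of length $d-|\gamma|$. On each child, $P_\gamma f$ is the convolution of $f$ with the uniform distribution on the suffixes of the $z_i$. The characters are an orthogonal eigenbasis of this convolution. The constant character has eigenvalue $1$, and all others have eigenvalues in $[-\lambda,\lambda]$. So each of the $k$ children contributes at most $\lambda^2\|f\|^2$ to (a).

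For (b), let $Y=X\setminus X'$. The triangle inequality gives $|\disc_X(v)-\disc_{X'}(v)|\le\disc_Y(v)$. Bounding a maximum of squares by their sum and applying (a) gives $\|\disc_Y\|^2\le k\lambda^2\sum_\gamma|Y_\gamma|$, where the sum is over non-root clusters. Each vertex lies in $d$ of these.
\end{proof}

We maintain the following family of induced subgraphs.

\begin{definition}[Balanced set]\label{def:balanced}
A set $V\subseteq\Omega$, and the graph $H[V]$, are \textit{balanced} if $V$ is empty or there are a \textit{core} $U\subseteq V$ and a non-leaf \textit{top cluster} $\pi$ such that
\begin{enumerate}
\item[(B1)] $V\subseteq\Omega_\pi$ and $\mu_\pi(U)\ge\tau$,
\item[(B2)] every proper descendant $\gamma$ of $\pi$ with $U_\gamma\ne\emptyset$ has $\mu_\gamma(V)\ge\tau$, and
\item[(B3)] every $v\in V$ has $\disc_V(v)\le\varepsilon$ and $\disc_U(v)\le\varepsilon$.
\end{enumerate}
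The \textit{hub} $\eta$ is a child of $\pi$ with the most core vertices.
\end{definition}

In a balanced graph, every vertex is one step from the core, and a core vertex can be reached from anywhere by fixing one character at a time.

\begin{lemma}\label{lem:slots}
Let $V$ be balanced and $v\in V$.
\begin{enumerate}
\item[(a)] At least $\tau\Delta/2$ of the $\eta$-slots of $v$ point into $U$.
\item[(b)] If $v$ sees a proper descendant $\gamma$ of $\pi$ with $U_\gamma\neq\emptyset$, then at least $\tau\Delta/2$ of its $\gamma$-slots point into $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B1), $v$ sees $\eta$ and $\mu_\eta(U)\ge\tau$. By (B2), $\mu_\gamma(V)\ge\tau$. In both cases (B3) shows that the fraction of slots in question is at least $\tau-\varepsilon\ge\tau/2$.
\end{proof}

\subsection{Worst-Case Pruning of Expander Cubes}

In a semi-hypercube, the vertices pruned for one level are damage to the level above, so the pruning ratio is multiplied at each level. We avoid this by giving each condition of Definition~\ref{def:balanced} its own rule. No rule causes another rule to prune more.

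\textbf{Sweeping.} For (B1), the remaining vertices must stay concentrated in one cluster. A \textit{block} is the set of all vertices with a given \emph{binary} prefix. Its two \textit{halves} are the blocks obtained by extending the prefix by one bit. We keep a block $W\supseteq V$, the \textit{window}. In each update we prune $\rho=8d$ vertices from the half $Z$ that had fewer vertices when $W$ was chosen. Once $Z$ is empty, the other half becomes the window.

\textbf{Evicting.} For (B2), a cluster that is becoming sparse must lose its core vertices. We \textit{evict} them from $U$, at most two for each vertex that the cluster loses. Evicted vertices stay in $V$, so an eviction changes no density of $V$ and triggers no further eviction.

\textbf{Greedy Removal.} For (B3), we prune one vertex of largest discrepancy per update. The discrepancy of a given vertex can grow quickly. By Lemma~\ref{lem:mixing}(b), however, $j$ updates can noticeably change the discrepancy of far fewer than $j$ vertices. The next lemma shows that greedy removal then keeps up. It also allows elements to return, which the load balancer will need. We call $w_t(v)$ the \textit{level} of $v$ at time $t$.

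\begin{lemma}[Greedy picking]\label{lem:greedy}
Let $A$ be a finite set, $J$ a power of two, $\delta>0$ and $\theta\ge0$. Let $w_0,\dots,w_T\in\mathbb R^A$ and $A_0=A$. For $1\le t\le T$, let $v_t$ maximize $w_t$ over a nonempty set $A_t\subseteq A$. Suppose that
\begin{enumerate}
\item[(G1)] $\|w_t-w_s\|^2\le\delta^2(t-s)$ whenever $s\le t$,
\item[(G2)] $w_0(v)\le\theta$ for all $v$, and $w_t(v)\le\theta$ for all $v\in A_t\setminus A_{t-1}$,
\item[(G3)] $v_s\ne v_t$ whenever $0<t-s<J$, and
\item[(G4)] for each $t$, at most $J/2$ coordinates of $w_t$ exceed $\theta$.
\end{enumerate}
Then $w_t(v_t)\le\theta+4\delta(\log J+2)^2$ for all $1\le t\le T$.
\end{lemma}

Algorithm~\ref{alg:pruning} combines the three rules. Section~\ref{sec:formal} proves Lemma~\ref{lem:greedy} and the following theorem.

\begin{theorem}[Self-pruning]\label{thm:pruning}
Algorithm~\ref{alg:pruning} is deterministic and is initialized with $n\cdot k^{\bigO(1)}$ work. After any number of calls to \textsc{Delete}, the set $V$ is balanced with core $U$ and top cluster $\pi$. Each call prunes at most $24d+1$ vertices besides the deleted one and takes $k^{\bigO(1)}$ work.

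If the window loop, the clearing step and the sweeps are omitted, each call prunes one vertex, and $V$ is balanced as long as $|V|\ge n/k^2$.
\end{theorem}

\begin{algorithm}[H]
\caption{Self-pruning of an expander cube}\label{alg:pruning}
\begin{algorithmic}[1]
\State $V,U,W\gets\Omega$;\quad $Z\gets$ a half of $W$;\quad $\pi\gets$ the root cluster;\quad $\rho\gets8d$
\Function{Remove}{$v$}
  \State $V\gets V\setminus\{v\}$;\quad $U\gets U\setminus\{v\}$
  \While{$Z\cap V=\emptyset$}\Comment{window loop}
    \State $W\gets W\setminus Z$
    \State $Z\gets$ a half of $W$ with $|Z\cap V|\le|V|/2$
    \State $\pi\gets$ the smallest cluster containing $W$
  \EndWhile
  \For{each proper descendant $\gamma$ of $\pi$ that contains $v$}
    \While{$|U_\gamma|>\max\{0,\,2(|V_\gamma|-\tau n_\gamma)\}$}
      \State remove an arbitrary vertex of $U_\gamma$ from $U$\Comment{eviction by $\gamma$}
    \EndWhile
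  \EndFor
\EndFunction
\Function{Delete}{$v$}
  \If{$|V|\le3\rho+2$}
    \State $V,U\gets\emptyset$ and \Return\Comment{clearing step}
  \EndIf
  \State \Call{Remove}{$v$}
  \For{$\rho$ times}
    \State \Call{Remove}{an arbitrary vertex of $Z\cap V$}\Comment{sweep}
  \EndFor
  \State \Call{Remove}{a vertex $u\in V$ maximizing $\max\{\disc_V(u),\disc_U(u)\}$}\Comment{greedy removal}
\EndFunction
\end{algorithmic}
\end{algorithm}

The implementation keeps the hub, and it keeps each set $V_\gamma$ in an array. For each $v$ and each $\gamma$ seen by $v$, it also keeps one array of the $\gamma$-slots of $v$ that point into $V$ and one of those that point into $U$. The routing algorithms read these arrays.

\section{Randomized Routing on an Expander Cube}

This section adapts routing through a random midpoint \cite{Val82} to balanced graphs.

\begin{theorem}\label{thm:oblivious}
Every balanced graph $H[V]$ has an oblivious routing of length at most $2d$ with vertex congestion $\bigO(dk^3)$ on demands of load $1$. Its congestion on degree-respecting demands is therefore $k^{\bigO(1)}$. Given the arrays above, a path is sampled with worst-case work $\bigO(d)$.
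\end{theorem}

Let $y\in U_\eta$, and let $\eta=\gamma_0,\gamma_1,\dots,\gamma_r=y$ be the clusters from the hub down to $y$, so that $r\le d-1$. A \textit{descent to $y$} starts at a uniformly random $x_0\in V_\eta$. It obtains $x_i$ from $x_{i-1}$ by following a uniformly random $\gamma_i$-slot among those that point into $V$. Such a slot exists by Lemma~\ref{lem:slots}(b), and $x_r=y$. A descent stays spread out at every step.

\begin{lemma}\label{lem:descent}
In a descent to $y$, we have $\Pr[x_i=u]\le 3/|V_{\gamma_i}|$ for all $i$ and all $u\in V_{\gamma_i}$.
\end{lemma}

\begin{proof}
Let $p_i=\max_u\Pr[x_i=u]$, so that $p_0=1/|V_\eta|$. Fix $i\ge1$, write $\sigma=\gamma_{i-1}$ and $\gamma=\gamma_i$, and let $u\in V_\gamma$. By (B3), each vertex of $V_\sigma$ has at least $\Delta(\mu_\gamma(V)-\varepsilon)$ slots to choose from.

Let $\gamma'$ be a child of $\sigma$. By symmetry, the number of $\gamma$-slots that point from $V_{\gamma'}$ to $u$ equals the number of $\gamma'$-slots of $u$ that point into $V$. By (B3) for $u$, this is at most $\Delta(\mu_{\gamma'}(V)+\varepsilon)$. The sum over all $\gamma'$ is $k\Delta(\mu_\sigma(V)+\varepsilon)$. Both $\mu_\sigma(V)$ and $\mu_\gamma(V)$ are at least $\tau$ by (B2). Hence
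\[
p_i\le p_{i-1}\cdot\frac{k(\mu_\sigma(V)+\varepsilon)}{\mu_\gamma(V)-\varepsilon}
\le p_{i-1}\cdot\frac{|V_\sigma|}{|V_\gamma|}\cdot\frac{1+1/(3d)}{1-1/(3d)}
\le p_{i-1}\cdot\frac{|V_\sigma|}{|V_\gamma|}\Bigl(1+\frac1d\Bigr).
\]
It follows that $p_i|V_{\gamma_i}|\le(1+1/d)^d\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
To route $(s,t)$, choose \textit{proxies} $s'$ and $t'$ by following, from $s$ and from $t$, a uniformly random $\eta$-slot that points into $U$. Independently, choose $x_0\in V_\eta$ uniformly, and run descents from $x_0$ to $s'$ and to $t'$. The path steps from $s$ to $s'$, follows the first descent backwards and the second forwards, and steps from $t'$ to $t$. Its length is at most $2+2(d-1)=2d$, and each step takes constant work.

Fix a demand of load $1$ and a vertex $y\in U_\eta$. Exactly $k\Delta$ of the $\eta$-slots point to $y$. By Lemma~\ref{lem:slots}(a), an endpoint chooses a given slot with probability at most $2/(\tau\Delta)$. So the expected total weight of endpoints with proxy $y$ is at most $2k/\tau$.

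Now fix $u\in V$. Its visits as an endpoint have weight at most $1$. In any other visit, $u$ is the vertex $x_i$ of a descent to some $y$, and the cluster $\gamma=\gamma_i$ contains both $u$ and $y$. By Lemma~\ref{lem:descent}, the visits with a given $\gamma$ have expected weight at most
\[
|U_\gamma|\cdot\frac{2k}\tau\cdot\frac3{|V_\gamma|}\le\frac{6k}\tau=24k^3 .
\]
There are at most $d$ choices of $\gamma$. Finally, a degree-respecting demand has load $\Lambda=k^{\bigO(1)}$.
\end{proof}

\section{Deterministic Dynamic Routing on an Expander Cube}

We now replace the random choice of a slot by a deterministic choice that never has to be revised.

\begin{theorem}\label{thm:explicit}
Let $L\in\mathbb N$, and let $V$ be maintained by Algorithm~\ref{alg:pruning}. A deterministic data structure, initialized with $n\cdot k^{\bigO(1)}$ work, supports any number of the following operations between calls to \textsc{Delete}.
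\begin{itemize}
\item $\textsc{Open}(s,t)$, for $s,t\in V$, opens an $(s,t)$-path of length at most $d+1$ in the current graph $H[V]$.
\item $\textsc{Close}(p)$ closes an open path $p$.
\end{itemize}
Suppose that the endpoint pairs of the open paths always form a demand of load $L$. Then the open paths have vertex congestion $L\cdot k^{\bigO(1)}$. Each operation takes worst-case work $k^{\bigO(1)}$ and changes no other path.
\end{theorem}

After a call to \textsc{Delete}, it thus suffices to close the paths that lost a vertex and to reopen those whose pair is still wanted. There are at most $(24d+2)\cdot L\cdot k^{\bigO(1)}$ of them.

The proof uses one load balancer per cluster. It is constructed from Lemma~\ref{lem:greedy} in Appendix~\ref{app:balancer}.

\begin{lemma}[Load balancer]\label{lem:balancer}
Let $\gamma$ be a child of $\sigma$, and let $C$ be a positive multiple of $4\Delta$. Requests are inserted and deleted online. A request is made at a vertex $v\in\Omega_\sigma$ and comes with a set of at least $\tau\Delta/2$ \emph{allowed} $\gamma$-slots of $v$. Suppose that, after each insertion, at most $2C$ requests are active at each vertex and at most $Cn_\gamma/k^5$ are active in total.

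Then a deterministic algorithm can give each request one of its allowed slots, permanently and at the time of insertion, so that at most $C$ active requests point to any one vertex. It takes $n_\gamma\cdot k^{\bigO(1)}$ work to initialize and worst-case work $k^{\bigO(1)}$ per operation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Run the balancer of every non-root cluster with $C=k^5\Lambda L$.

For $\textsc{Open}(s,t)$, follow any $\eta$-slot of $t$ that points into $U$, and call its target $y$ the proxy of the path. Let $\eta=\gamma_1,\dots,\gamma_r=y$ be the clusters from the hub down to $y$, so that $r\le d$. Start at $x_0=s$. For $i=1,\dots,r$, insert a request at $x_{i-1}$ into the balancer of $\gamma_i$, allowing the slots that point into $V$. There are enough of these by Lemma~\ref{lem:slots}(b). Let $x_i$ be the target of the assigned slot. The path is $x_0,\dots,x_r,t$, where $x_r=y$. \textsc{Close} deletes the requests of the path.

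We check the two hypotheses of Lemma~\ref{lem:balancer} for a cluster $\gamma$ with parent $\sigma$, by induction over the insertions. A request at $v$ belongs either to a path that starts at $v$ or to a path that the balancer of $\sigma$ sent to $v$. So there are at most $L+C\le2C$ of them. Next, at most $\Lambda$ slots point to any vertex, so a vertex is the proxy of at most $\Lambda L$ open paths. A path has at most one request in the balancer of $\gamma$, and only if its proxy lies in $\gamma$. So this balancer holds at most $\Lambda Ln_\gamma=Cn_\gamma/k^5$ requests. Neither count depends on how $V$, $U$ or $\pi$ have changed since the paths were opened.

Each vertex lies in $d$ non-root clusters, and the balancer of each sends at most $C$ paths to it. The vertex congestion is therefore at most $dC+L$. An operation makes at most $d$ balancer calls.
\end{proof}

\section{Pruning General Graphs Through Tree Embeddings}\label{sec:embedding}

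The embedding in \cite{HR25} sends about $\kappa$ paths through each edge of the host graph, and each path keeps up to $h$ vertices alive. This is the source of the factor $\kappa h$. We instead let one vertex of $H$ stand for about $\kappa$ host vertices. The cube is then smaller, and only $k^{\bigO(1)}$ of its vertices depend on any one host edge.

\begin{definition}[Tree embedding]
A \textit{tree embedding} of $H$ into $G$ with \textit{depth} $h\ge1$, \textit{size} $s$ and \textit{overlap} $c\ge1$ gives each $x\in\Omega$ a rooted tree $F_x\subseteq G$ of depth at most $h$ with at most $s$ vertices, such that
\begin{itemize}
\item each vertex of $G$ lies in at least one tree,
\item each edge of $G$ lies in at most $c$ trees, and
\item for each edge $xy$ of $H$, the trees $F_x$ and $F_y$ share a specified vertex $p_{xy}$.
\end{itemize}
\end{definition}

Appendix~\ref{app:general} constructs a tree embedding in any router. The corollaries then follow from the next theorem.

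\begin{theorem}\label{thm:embedding}
Suppose that a tree embedding of the $(k,d)$-expander cube into $G$ is given, with depth $h$, size $s$ and overlap $c$. Under any number of edge deletions, a deterministic algorithm maintains a shrinking set $V'$, initially $V(G)$. In the worst case, a deletion prunes $\bigO(csd)$ vertices and takes $cs\cdot k^{\bigO(1)}$ work. The algorithm supports two routings on the undeleted edges of $G[V']$.
\begin{enumerate}
\item[(a)] An oblivious routing with length and sampling work $\bigO(hd)$, and with congestion $cs\cdot k^{\bigO(1)}$ on demands of load $1$.
\item[(b)] An explicit routing of a demand of load $L$ under the updates of Corollary~\ref{cor:explicit}, with length $\bigO(hd)$ and congestion $Lcs\cdot k^{\bigO(1)}$. An edge deletion reroutes at most $Lcs\cdot k^{\bigO(1)}$ pairs, and nothing else reroutes a pair. Each added, removed or rerouted pair costs $k^{\bigO(1)}$ additional work. A path $p$ is reported with work $\bigO(|p|+d)$.
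\end{enumerate}
Initialization takes $k^{d+\bigO(1)}$ work plus work linear in the sizes of $G$ and the embedding.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:pruning} on $H$, and write $V_H$ for its remaining set. Let $V'$ be the union of the vertex sets of the trees $F_x$ with $x\in V_H$. Each vertex and each edge of $G$ keeps a linked list of the surviving trees that contain it.

When an edge $e$ is deleted, call \textsc{Delete} on a vertex $x\in V_H$ with $e\in F_x$, and repeat until no such vertex is left. This takes at most $c$ calls, so at most $c(24d+2)$ vertices leave $V_H$. For each of them, update the lists with work $\bigO(s)$, and prune from $V'$ the at most $s$ vertices whose list becomes empty. Every surviving tree lies in $G[V']$ and contains no deleted edge.

To connect $u,v\in V'$, take the first trees $F_x$ and $F_y$ in their lists, and a path $x=x_0,\dots,x_r=y$ in $H[V_H]$. Its \textit{lift} visits $u,p_{x_0x_1},\dots,p_{x_{r-1}x_r},v$ in order. Its $i$th segment, for $0\le i\le r$, runs in $F_{x_i}$ through the root. The lift has length at most $2h(r+1)$ and is read off from parent pointers.

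A visit to $x_i$ uses each edge of $F_{x_i}$ at most twice. So paths of vertex congestion $B$ in $H$ lift to paths of congestion at most $2cB$ in $G$. Also, a vertex $x$ only stands in for endpoints that lie in $F_x$. So a demand of load $L$ in $G$ becomes a demand of load $Ls$ in $H$. Part (a) now follows from Theorem~\ref{thm:oblivious}.

For (b), use Theorem~\ref{thm:explicit} with load $Ls$. Each pair stores its path in $H$, and each vertex of $H$ lists the open paths through it. After the pruning, close the paths of $D^-$ and the paths through vertices that left $V_H$. There are at most $c(24d+2)\cdot Ls\cdot k^{\bigO(1)}$ paths of the second kind. Then open a path for each pair of the new demand that has none. Throughout, the pairs with an open path form a subset of the old demand or of the new one, so the load bound holds.
\end{proof}

\section{Formal Analysis of Self-Pruning}\label{sec:formal}

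We first prove Lemma~\ref{lem:greedy}, then the conditions of Definition~\ref{def:balanced}, and finally the lower bound.

\subsection{Proof of Lemma~\ref{lem:greedy}}

\begin{proof}
Let $g=\log J+2$ and $\xi=4g\delta$.

\textbf{Few elements oscillate.} Let $j\le J$ be a power of two, and let $[a,b]$ be a time interval with $b-a\le2j$. Write $\osc(v)=\max_{s,t\in[a,b]}|w_t(v)-w_s(v)|$. We claim that
\begin{equation}\label{eq:osc}
\text{fewer than $j/2$ elements $v$ have }\osc(v)>\xi .
\end{equation}
A \textit{piece} is a subinterval of $[a,b]$ of the form $[a+(p-1)2^i,\,a+p2^i]$, with integers $p\ge1$ and $0\le i<g$. By binary expansion, each $[a,t]\subseteq[a,b]$ is a concatenation of at most $g$ pieces. The Cauchy--Schwarz inequality gives
\[
\osc(v)^2\le4\max_{t\in[a,b]}(w_t(v)-w_a(v))^2\le4g\sum_{\text{pieces }[x,y]}(w_y(v)-w_x(v))^2 .
\]
The pieces have total length at most $2jg$. Summing over $v$ and applying (G1) gives $\sum_v\osc(v)^2\le8g^2\delta^2j=\xi^2j/2$, which implies \eqref{eq:osc}.

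\textbf{A high pick is preceded by many high picks.} Suppose that $M:=w_t(v_t)>\theta+g\xi$ for some $t$. We show for $i=0,\dots,\log J$ and $j=2^i$ that
\begin{equation}\label{eq:doubling}
t\ge j\quad\text{and}\quad w_s(v_s)\ge M-i\xi\ \text{ for all }s\in(t-j,t].
\end{equation}
This is clear for $i=0$. Assume it for some $i\le\log J$, and let $a=\max\{0,t-2j\}$. The $j$ picks made in $(t-j,t]$ are distinct by (G3). By \eqref{eq:osc}, more than $j/2$ of them have level at least $M-(i+1)\xi>\theta$ throughout $[a,t]$.

If $j<J$, let $v_s$ be one of these picks. By the first part of (G2) we have $a>0$, so $t>2j$. By the second part, $v_s$ did not enter the sets $A_r$ at any time $r\in[a,s]$. Since $v_s\in A_s$, it follows that $v_s\in A_r$ for all $r\in[a,s]$. Hence
\[
w_r(v_r)\ge w_r(v_s)\ge M-(i+1)\xi\qquad\text{for all }r\in(t-2j,t-j],
\]
which proves \eqref{eq:doubling} for $i+1$.

If $j=J$, we have found more than $J/2$ coordinates of $w_t$ above $\theta$, contradicting (G4). So $w_t(v_t)\le\theta+g\xi=\theta+4\delta g^2$ for all $t$.
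\end{proof}

\subsection{Proof of Theorem~\ref{thm:pruning}}

The empty set is balanced, so we only consider the time before the clearing step. An update that does not clear starts with more than $3\rho+2$ vertices and removes $\rho+2$ of them. Hence $|V|\ge2\rho$ throughout. Since $V\subseteq W$ always holds, the window is never a single vertex. So the window loop terminates, and $\pi$ is not a leaf.

\begin{lemma}\label{lem:window}
At all times, including for the intermediate windows of the window loop, $|V|\ge|W|/(2k)$. Consequently $\mu_\pi(V)\ge k^{-2}$.
\end{lemma}

\begin{proof}
Let phase $i$ be the period during which $|W|=n/2^i$, and let $N_i$ be the size of $V$ at its start. At that moment $Z$ contains at most $N_i/2$ vertices of $V$, so the phase contains at most $N_i/2$ sweeps.

Sweeps come in runs of $\rho$, with at most two other removals before, between or after the runs. The phase contains at most $N_i/(2\rho)$ complete runs. So it contains at most $2(N_i/(2\rho)+1)\le2N_i/\rho$ other removals, where we used $N_i\ge2\rho$. Throughout the phase,
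\[
|V|\ge|V\setminus Z|\ge\frac{N_i}2-\frac{2N_i}\rho=\frac{N_i}2\Bigl(1-\frac1{2d}\Bigr).
\]
This also bounds $N_{i+1}$. By induction, $|V|/|W|\ge\frac12(1-\frac1{2d})^{i+1}$ during phase $i$. Now $i+1\le\log n=d\log k$ and $(1-\frac1{2d})^d\ge\frac12$, which gives the first claim. The second follows from $n_\pi\le(k/2)|W|$.
\end{proof}

\begin{lemma}\label{lem:core}
Conditions (B1) and (B2) hold after every call to \textsc{Remove}. Each call takes at most $2d+1$ vertices out of $U$.
\end{lemma}

\begin{proof}
The top cluster only moves down, so a proper descendant $\gamma$ of $\pi$ was one at all earlier times. The inequality
\[
|U_\gamma|\le\max\{0,\,2(|V_\gamma|-\tau n_\gamma)\}
\]
holds initially. Its right side changes only when a vertex of $\gamma$ is removed, and then drops by at most $2$. At most two evictions restore it. This proves (B2), and it shows that a call makes at most $2d$ evictions.

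For (B1), let $u\in V\setminus U$, and let $\gamma$ be the cluster that evicted $u$. At that moment $|V_\gamma|\ge|U_\gamma|>2(|V_\gamma|-\tau n_\gamma)$. So $\mu_\gamma(V)<2\tau$ from then on.

We claim that $\gamma$ is still a proper descendant of $\pi$. Both clusters contain $u$, so otherwise $W\subseteq\Omega_\pi\subseteq\Omega_\gamma$. At the time of the eviction, the window was not contained in $\Omega_\gamma$. Each window is a half of the previous one, so some later window was equal to the block $\Omega_\gamma$. At that point Lemma~\ref{lem:window} gave $\mu_\gamma(V)\ge1/(2k)>2\tau$, a contradiction.

Thus $V\setminus U$ is covered by descendants of $\pi$ in which $V$ has density below $2\tau$. The maximal such clusters are disjoint, so $|V\setminus U|\le2\tau n_\pi$. By Lemma~\ref{lem:window}, $\mu_\pi(U)\ge k^{-2}-2\tau\ge\tau$.
\end{proof}

\begin{lemma}\label{lem:discrepancy}
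Condition (B3) holds after every call to \textsc{Delete}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with $A=\Omega$, $J=2n$ and $\theta=0$. Time $0$ is the initial state, and time $t\ge1$ is the moment just before the greedy removal of update $t$. Let $A_t$ be the set $V$ at time $t$. For all $v\in\Omega$, let $w_t(v)$ be the value of $\max\{\disc_V(v),\disc_U(v)\}$ at time $t$.

We have $w_0=0$, the sets $A_t$ shrink, the picks are distinct, and $|A|=J/2$. This gives (G2)--(G4). Between two consecutive times there are at most $\rho+2$ calls to \textsc{Remove}. By Lemma~\ref{lem:core}, they reduce $|V|+|U|$ by at most $(\rho+2)(2d+2)\le40d^2$. Applying Lemma~\ref{lem:mixing}(b) to $V$ and to $U$ gives
\[
\|w_t-w_s\|^2\le40d^3k\lambda^2(t-s)\le\delta^2(t-s)\qquad\text{for }\delta=7k^{-6}.
\]
So at time $t$, every vertex of $V$ has level at most $4\delta(\log n+3)^2$. By the same calculation, the last call to \textsc{Remove} in the update changes each level by at most $\delta$. Since $d\le\log n\le k$ and $k\ge2^{10}$, all discrepancies on $V$ are then at most
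\[
\delta\bigl(4(k+3)^2+1\bigr)\le70k^{-4}\le\frac1{12k^3}\le\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pruning}]
The initial set is balanced, and Lemmas~\ref{lem:core} and~\ref{lem:discrepancy} show that $V$ stays balanced. An ordinary update prunes $\rho+1$ vertices. The clearing step prunes at most $3\rho+1=24d+1$.

For the work bound, store the arrays described after Algorithm~\ref{alg:pruning}, an array for each $U_\gamma$, and the number of vertices of $V$ in each block. An array entry is deleted in constant time by swapping it with the last entry and updating a position pointer. The block counts support the window loop and the choice of a swept vertex with work $\bigO(\log n)$.

For the greedy removal, keep a balanced search tree for each non-root cluster $\gamma$ and each $X\in\{V,U\}$. It holds the vertices of $V$ that see $\gamma$, keyed by their number of $\gamma$-slots into $X$. All of these vertices are compared with the same density $\mu_\gamma(X)$. So the largest deviation occurs at the smallest or the largest key. One heap holds the largest deviation of each tree.

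When a vertex leaves $V$ or $U$, only $\bigO(\Lambda)$ entries of the arrays, trees and heap change, which takes $\bigO(\Lambda\log n)$ work. This happens $\bigO(d^2)$ times per update. The hub is recomputed with work $\bigO(k)$. The total is $k^{\bigO(1)}$, and all structures are built with $n\cdot k^{\bigO(1)}$ work.

In the reduced algorithm, $\pi$ is always the root. The proof of Lemma~\ref{lem:core} then needs Lemma~\ref{lem:window} only for the bound $\mu_\pi(V)\ge k^{-2}$, which now holds by assumption. The proof of Lemma~\ref{lem:discrepancy} is unchanged.
\end{proof}

\subsection{Lower Bound on the Pruning Ratio}

\begin{theorem}\label{thm:lower}
Let $G$ be a connected $n$-vertex graph with degrees at most $\Lambda$, where $\Lambda\ge2$. Suppose that an online algorithm answers each vertex deletion by pruning at most $\rho$ vertices, and that the remaining graph is connected after every update until it is empty. Then
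\[
\rho\ge\frac{\log n}{8\log\Lambda}-1 .
\]
\end{theorem}

\begin{proof}
Let $p=2(\rho+1)$. We show that $n\le\Lambda^{4p}$, which is clear if $n<p$. Let $\Phi$ be the number of connected $p$-vertex subsets of the remaining set $V$. Each such subset is the vertex set of a walk with $2(p-1)$ steps, so initially $\Phi\le n\Lambda^{2p}$.

While $N=|V|\ge p$, the adversary deletes a vertex that lies in the most of these subsets. This multiplies $\Phi$ by at most $1-p/N$, and pruning cannot increase $\Phi$. The new size is $N'\ge N-p/2$, so $1-p/N\le(N'/N)^2$. Hence $\Phi/|V|^2$ does not increase.

Consider the last state with $|V|\ge p$. There $|V|<3p/2$, and $\Phi\ge1$ because the graph is connected. So $(3p/2)^{-2}\le\Lambda^{2p}/n$. Since $3p/2\le2^p\le\Lambda^p$, we get $n\le\Lambda^{4p}$.
\end{proof}

\begin{thebibliography}{AAFPW97}

\bibitem[AAFPW97]{AAFPW97} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 44(3), 1997.

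\bibitem[AGHP92]{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[ALM96]{ALM96} S.~Arora, F.~T. Leighton, and B.~M. Maggs. On-line algorithms for path selection in a nonblocking network. \emph{SIAM J. Comput.}, 25(3), 1996.

\bibitem[BZ22]{BZ22} B.~Bauwens and M.~Zimand. Hall-type theorems for fast dynamic matching and applications. arXiv preprint, 2022.

\bibitem[CP25]{CP25} J.~Chuzhoy and M.~Parter. Fully dynamic algorithms for graph spanners via low-diameter router decomposition. In \emph{SODA}, 2025. Full version arXiv:2601.20718.

\bibitem[DN23]{DN23} N.~Dragani\'c and R.~Nenadov. Edge-disjoint paths in expanders: online with removals. arXiv:2310.13082, 2023.

\bibitem[DS87]{DS87} P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. In \emph{STOC}, 1987.

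\bibitem[FFP88]{FFP88} P.~Feldman, J.~Friedman, and N.~Pippenger. Wide-sense nonblocking networks. \emph{SIAM J. Discrete Math.}, 1(2), 1988.

\bibitem[Fre85]{Fre85} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.}, 14(4), 1985.

\bibitem[HP26]{HP26} B.~Haeupler and A.~Paramonov. Expander routing under adversarial deletions via temporal aggregation. arXiv:2611.03457, 2026.

\bibitem[HR25]{HR25} B.~Haeupler and A.~Roeyskoe. Maintaining routing structures under deletions via self-pruning. arXiv:2507.13044, 2025.

\bibitem[LM92]{LM92} F.~T. Leighton and B.~M. Maggs. Fast algorithms for routing around faults in multibutterflies and randomly-wired splitter networks. \emph{IEEE Trans. Computers}, 41(5), 1992.

\bibitem[LO88]{LO88} C.~Levcopoulos and M.~H. Overmars. A balanced search tree with $O(1)$ worst-case update time. \emph{Acta Informatica}, 26, 1988.

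\bibitem[MPS25]{MPS25} S.~Meierhans, M.~Probst Gutenberg, and T.~Saranurak. Expander pruning with polylogarithmic worst-case recourse and update time. arXiv:2504.00544, 2025.

\bibitem[SW19]{SW19} T.~Saranurak and D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{SODA}, 2019.

\bibitem[Upf92]{Upf92} E.~Upfal. An $O(\log N)$ deterministic packet-routing scheme. \emph{J. ACM}, 39(1), 1992.

\bibitem[Val82]{Val82} L.~G. Valiant. A scheme for fast parallel communication. \emph{SIAM J. Comput.}, 11(2), 1982.

\end{thebibliography}

\appendix

\section{A Load Balancer Without Reassignments}\label{app:balancer}

\begin{proof}[Proof of Lemma~\ref{lem:balancer}]
Call the vertices of $\Omega_\sigma$ \textit{clients} and those of $\Omega_\gamma$ \textit{servers}. All slots in this proof are $\gamma$-slots. Let $N=n_\gamma$. If $N\le k^5$, at most $C$ requests are active in total, and any allowed slot will do. So assume that $N\ge k^6$, and set
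\[
\alpha=\frac\tau2=\frac1{8k^2},\qquad q=\frac{4C}{\alpha\Delta},\qquad J=\frac{\alpha^2N}{256}=\frac N{2^{14}k^4}.
\]
Then $q$ is an integer, and $J$ is a power of two with $2\le J\le N/4$.

\textbf{The algorithm.} Up to $2J$ clients are \textit{protected}, and some slots of each protected client are \textit{reserved}. The \textit{commitment} of an unreserved slot is its number of active requests. The commitment of a reserved slot is the larger of that number and $q$. For a server $u$, let $f(u)$ be the total commitment of the slots pointing to $u$, divided by $C$. It suffices to keep $f\le1$.

Each operation is handled in one round. Let $f_t$ be the vector $f$ at the start of round $t$, and put $f_0=f_1=0$. All decisions in round $t$ are based on $f_t$. The level of a client $v$ is $w_t(v)=P_\gamma f_t(v)-\bar f_t$. A slot is \textit{light} if its target $u$ has $f_t(u)\le1/2$. The round has three steps.
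\begin{enumerate}
\item If $2J$ clients are protected, consider the $J$ of them that have been protected longest. Release one of lowest level among these, cancelling its reservations. In either case, let $A_t$ be the set of clients that are now unprotected.
\item Perform the operation. A new request at an unprotected client gets an allowed light slot. A new request at a protected client gets an allowed reserved slot that has fewer than $q$ active requests.
\item Protect a client $v_t\in A_t$ of highest level, and reserve all of its light slots.
\end{enumerate}
There are $kN>2J$ clients, so $A_t$ is nonempty. We show by induction on $t$ that step 2 finds a slot. Assume that all earlier rounds succeeded.

\textbf{Bounds on $f$.} A commitment only grows on a light slot. Step 2 raises $f(u)$ by at most $1/C\le1/4$. By Lemma~\ref{lem:mixing}(a) applied to $\one_{\{u\}}$, at most a fraction $1/N+\sqrt k\lambda\le2k^{-6}$ of the slots of $v_t$ point to $u$. Since $q\Delta/C=4/\alpha=32k^2$, step 3 raises $f(u)$ by at most $64k^{-4}\le1/4$. So every successful round preserves $0\le f\le1$.

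The reservations of one client contribute at most $4/\alpha$ to $\|f\|_1$. Hence, for all $s\le t$,
\[
\|f_s\|_1\le\frac N{k^5}+2J\cdot\frac4\alpha\le\frac{\alpha N}{16}.
\]
For the same reason, one round changes $f$ by at most $8/\alpha+1/C\le9/\alpha$ in $\ell_1$-norm.

\textbf{Bounds on the levels.} We apply Lemma~\ref{lem:greedy} up to time $t$, with $\theta=\alpha/16$ and $\delta=k^{-6}$. A vector $x$ with entries in $[-1,1]$ satisfies $\|x\|^2\le\|x\|_1$. So for $r\le s\le t$, Lemma~\ref{lem:mixing}(a) gives
\[
\|w_s-w_r\|^2\le k\lambda^2\cdot\frac9\alpha(s-r)=72k^{-13}(s-r)\le\delta^2(s-r),
\]
which is (G1). It also gives $\|w_s\|^2\le k\lambda^2\alpha N/16$. The number of clients with level above $\theta$ is therefore at most $16k\lambda^2N/\alpha=128k^{-13}N\le J/2$, which is (G4).

A client enters $A_s$ only by being released in round $s$. It is then the lowest of $J$ clients, so its level is at most $\theta$ by (G4). Together with $w_0=0$, this gives (G2). A client is released only after $J$ later clients have been protected, which gives (G3).

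Since $\log J+2\le\log n\le k$, we conclude that every $v\in A_t$ satisfies
\[
P_\gamma f_t(v)\le\bar f_t+\theta+4\delta k^2\le\frac\alpha{16}+\frac\alpha{16}+4k^{-4}\le\frac\alpha4 .
\]
So at most $\alpha\Delta/2$ slots of $v$ are not light.

\textbf{Step 2 succeeds.} A request has at least $\alpha\Delta$ allowed slots. If its client is unprotected, one of these is light. If its client is protected, then at most $\alpha\Delta/2$ of its slots were left unreserved in the round in which it became protected. So at least $\alpha\Delta/2$ allowed slots are reserved. If each of them had $q$ or more requests, the client would already have $q\alpha\Delta/2=2C$ active requests before this insertion, which is excluded.

\textbf{Work.} Levels are ordered in the same way as the integers $C\Delta\cdot P_\gamma f(v)$, which we use as keys. Keep the $J$ most recently protected clients in a queue, the other protected clients in one search tree, and the unprotected clients in another. A round changes $f$ at $\bigO(\Delta)$ servers, and $k\Delta$ slots point to each. Updating the keys at the end of the round takes $\bigO(k\Delta^2\log n)=k^{\bigO(1)}$ work. Initialization takes $k^{\bigO(1)}$ work per client.
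\end{proof}

\section{Corollaries of Section~\ref{sec:embedding} for Arbitrary Routers}\label{app:general}

In this appendix, $n$ and $m$ refer to the host graph. We use the exponential-weights rule of Aspnes et al.\ \cite{AAFPW97}, and include its short proof.

\begin{lemma}\label{lem:rounding}
Let $\mathcal P_1,\mathcal P_2,\dots$ be finitely many families of simple paths in an $m$-edge graph, each with a probability distribution. Suppose that drawing one path from each family uses every edge at most $\beta$ times in expectation, where $\beta$ is a positive integer. Go through the families in order and choose a lightest path from each, where an edge used by $\ell$ earlier choices has weight $2^{\lfloor\ell/(2\beta)\rfloor}$. Then the chosen paths have congestion at most $2\beta(\log m+2)$.
\end{lemma}

\begin{proof}
Let $y(e)$ be the final weight of $e$, and let $Y=\sum_ey(e)$. Charge each chosen path its weight at the time of the choice. This is at most the expected $y$-weight of a random path from its family, so the total charge is at most $\beta Y$. The edge $e$ contributes at least $2\beta(1+2+\dots+y(e)/2)=2\beta(y(e)-1)$ to the total. So $2(Y-m)\le Y$, and hence $y(e)\le Y\le2m$ for every $e$.
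\end{proof}

This answers the static routing call in deterministic polynomial time. For each demand pair, take the family of all simple paths of length at most $h$ between its endpoints. The router property supplies the distributions, and the Bellman--Ford algorithm finds a lightest path. The loss of $\bigO(\log m)$ is absorbed by $n^{\bigO(1/d)}$, since $n^{1/d}\ge\log n$.

\begin{proof}[Proof of Corollaries~\ref{cor:oblivious} and~\ref{cor:explicit}]
Let $k$ be the smallest power of two that is at least $\max\{2^{10},n^{1/d},2\log n\}$. Then $k=n^{\bigO(1/d)}$. Let $b=\lceil\kappa\rceil\le n$, and let $d'$ be the smallest positive integer with $bk^{d'}\ge n$. Then $d'\le d$ and $bk^{d'}\le kn$. In particular $\log(k^{d'})\le\log k+\log n\le k$, so the $(k,d')$-expander cube $H$ is defined. We construct a tree embedding of $H$ into $G$.

\textbf{Groups.} We first cut a spanning tree into pieces, in the spirit of \cite{Fre85}. The router $G$ has diameter at most $h$, so it has a breadth-first search tree of depth at most $h$. List the vertices in a depth-first preorder of this tree. Repeat the list cyclically until it has $bk^{d'}$ entries, and cut it into groups of $b$ consecutive entries, one for each vertex $x$ of $H$. Each vertex of $G$ lies in at least one and at most $k$ groups.

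Let $T_x$ be the union of the tree paths between consecutive members of group $x$, or its single member if $b=1$. This is a subtree of diameter at most $2h$. Every vertex of $T_x$ is an ancestor of a member. Subtrees are intervals of the preorder, so such an ancestor is either a member itself or a proper ancestor of the first member. Thus $T_x$ has at most $b+h$ vertices. One cyclic pass through the preorder traverses each tree edge twice. So each edge lies in at most $2k$ of the trees $T_x$.

\textbf{Connections.} For each edge $xy$ of $H$, create $b$ demand pairs that match the members of group $x$ to the members of group $y$. This demand has load $k\Lambda=n^{\bigO(1/d)}$. Route it with the static call, and shortcut the paths so that they are simple. They have length $\bigO(h)$ and congestion $\kappa\cdot n^{\bigO(1/d)}$.

For each edge of $H$, consider a uniformly random one of its $b\ge\kappa$ paths. These random paths use each edge of $G$ at most $\beta=n^{\bigO(1/d)}$ times in expectation. So Lemma~\ref{lem:rounding} selects one path for each edge of $H$, with congestion $\bigO(\beta\log m)$.

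\textbf{The embedding.} Take the union of $T_x$ with the selected paths of all edges of $H$ at $x$. Let $F_x$ be a breadth-first search tree of this union, rooted in $T_x$. The trees $F_x$ cover $V$. If $xy$ is an edge of $H$, then $F_x$ and $F_y$ both contain the vertices of its selected path. So we have a tree embedding of depth $\bigO(h)$, with size and overlap
\[
s=b+h+\bigO(h\Lambda)=(\kappa+h)\cdot n^{\bigO(1/d)},\qquad c=2k+\bigO(\beta\log m)=n^{\bigO(1/d)} .
\]
Apart from the static call, the construction takes $\bigO(m)+h\cdot n^{1+\bigO(1/d)}$ work. Both corollaries now follow from Theorem~\ref{thm:embedding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Ignore isolated vertices, and let $G^\circ$ be obtained from $G$ by subdividing each edge with a \textit{midpoint}. This graph has between $m$ and $3m$ vertices. Given a demand of load $1$ on $G^\circ$, move the demand at each midpoint to one endpoint of its edge. The result is a $2\deg_G$-respecting demand on $G$. So $G^\circ$ is a $(2h+2)$-length $(2\kappa+1)$-congestion router for the all-one weighting. We may cap this congestion at the number of vertices of $G^\circ$.

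Run Corollaries~\ref{cor:oblivious} and~\ref{cor:explicit} on $G^\circ$ with $L=2$. To delete an edge of $G$, delete those of its two halves that are still present, and repair the explicit routing once both are gone. Let $G'$ consist of the undeleted edges whose midpoint remains.

Let $e$ and $e'$ be edges of $G'$ at $u$ and at $v$, and take a path between their midpoints in the remaining part of $G^\circ$. The midpoints of deleted edges are isolated or pruned, so every midpoint on this path belongs to an edge of $G'$. Extend the path by a half-edge to $u$ and a half-edge to $v$, and suppress the midpoints. This gives a $(u,v)$-path in $G'$.

It remains to choose the edge $e$ for an endpoint $u$. In the oblivious routing, choose a uniformly random edge of $G'$ at $u$. In the explicit routing, give each endpoint at $u$ its own edge of $G'$ at $u$, taken from a list of free edges. When that edge leaves $G'$, remove the pair from $G^\circ$, and add it again with a free edge if it is still part of the demand. This affects at most two pairs per lost edge.

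In both routings, a $\deg_{G'}$-respecting demand puts load at most $2$ on each midpoint, and the extensions add at most $2$ to the congestion. All bounds now follow from Corollaries~\ref{cor:oblivious} and~\ref{cor:explicit}.
\end{proof}

\end{document}
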